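\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}

\title[Geometric formality without the signature theorem]{Geometric formality in dimension at most four, without the signature theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick proved that a closed oriented manifold of dimension at most four on which products of harmonic forms are harmonic has the real cohomology algebra of a compact symmetric space. We give a short elementary proof. One lemma of linear algebra settles every case except that of four-manifolds with $b_1=0$. In that case a determinant modulo $4$ and a line field replace the Hirzebruch signature theorem and the integrality condition for almost complex structures.
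\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a smooth, closed, connected, oriented $n$-manifold. A Riemannian metric on $M$ is \emph{formal} if all wedge products of harmonic forms are harmonic. We say that $M$ is \emph{geometrically formal} if it admits such a metric.

\begin{thm}[Kotschick {\cite[Theorem 2]{K}}]\label{main}
If $M$ is geometrically formal and $n\le4$, then $M$ has the real cohomology algebra of a compact globally symmetric space, namely one of
\[
T^n,\qquad T^{n-m}\times S^m\ \ (2\le m\le n),\qquad \CP^2,\qquad S^2\times S^2 .
\]
\end{thm}

\subsection*{The known proof}
The only earlier proof I know is the original one. The later classification papers \cite{B,K2} quote its hardest case from \cite[\S5.3]{K}.

That proof treats dimensions $2$, $3$ and $4$ in turn, and subdivides the last two by the value of $b_1$. It uses the Albanese map when $b_1=n$, and the Euler characteristic when $n=4$ and $b_1\in\{1,2\}$. The hardest case is $n=4$, $b_1=0$. It rests on two theorems about almost complex four-manifolds:
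\begin{enumerate}
\item[(i)] $c_1^2=2\chi+3\sigma$;
\item[(ii)] $b_2^+$ is odd if $b_1=0$.
\end{enumerate}
Statement (i) is a form of the Hirzebruch signature theorem, whose standard proofs use cobordism or index theory. Statement (ii) is the integrality of the Todd genus. It follows from index theory, or from (i) together with Wu's formula and van der Blij's congruence modulo $8$.

\subsection*{What is new}
The contribution of this note is the proof, which is simpler in two ways.
\begin{enumerate}
\item It uses neither (i) nor (ii). No Chern or Pontryagin numbers, cobordism theory or index theorem occur, either in the argument or behind the facts quoted.
\item It has only two cases. Lemma~\ref{split} computes the whole cohomology algebra at once whenever $b_1\ge n-3$, with no Albanese map or Euler characteristic. This part works in every dimension.
\end{enumerate}
The complete proof is in Sections~\ref{s:alg} and~\ref{s:four}. Section~\ref{s:conf} adds a short proof of the other theorem announced in the abstract of \cite{K}, the existence of non-formal metrics.

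Several ingredients are known. The constancy of inner products of harmonic forms, and the idea of getting almost complex structures from self-dual harmonic forms, come from \cite{K}. The embedding of cohomology in an exterior algebra is implicit there and explicit in Kangasniemi's work \cite{Ka}. Grosjean and Nagy \cite[\S4]{GN} use the fact that contraction with a harmonic form preserves harmonic forms. Lemma~\ref{lattice} is an easy part of the classical theorem that even unimodular forms have signature divisible by $8$ \cite[Ch.~II]{MH}. Step~1 of Proposition~\ref{four} is the classical argument that spin four-manifolds have even intersection forms. All of these are proved below in the form needed.

\subsection*{Facts used without proof}
Besides linear algebra and the cohomology algebras of the listed spaces, we use the following textbook facts.
\begin{enumerate}
\item[(a)] Each real cohomology class has a unique harmonic representative, and the Hodge star preserves harmonic forms.
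\item[(b)] For $n=4$, the intersection form on $H_2(M;\Z)/\text{torsion}$ has determinant $\pm1$. Each class is represented by an embedded closed oriented surface $\Sigma$, and $\Sigma\cdot\Sigma$ is the Euler number of its normal bundle \cite[Ch.~1]{GS}.
\item[(c)] If the sum of two oriented plane bundles over a closed oriented surface is trivial, then their Euler numbers have the same parity. (This is the additivity of $w_2$. It expresses the fact that $\pi_1SO(2)\to\pi_1SO(4)$ is reduction modulo $2$.)
\item[(d)] A closed manifold with a nowhere zero vector field has Euler characteristic zero.
\end{enumerate}

\section{The case $b_1\ge n-3$}\label{s:alg}

Fix a formal metric on $M$. By (a), the harmonic forms make up a graded algebra that is isomorphic to $H^*(M;\R)$ and closed under $*$. If $\alpha$ and $\beta$ are harmonic of the same degree, then $*(\alpha\wedge*\beta)$ is a harmonic function. Hence
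\begin{equation}\label{const}
\langle\alpha,\beta\rangle=*(\alpha\wedge*\beta)\quad\text{is constant on }M.
\end{equation}
In particular, a harmonic form that vanishes at one point vanishes everywhere. Evaluation at a point $p$ therefore identifies $H^*(M;\R)$ with a graded subalgebra $A$ of $\Lambda V$, where $V=T_p^*M$. This subalgebra contains $1$ and is closed under $*$.

\begin{lem}\label{split}
Let $V$ be an oriented Euclidean space, and let $A\subset\Lambda V$ be a graded subalgebra that contains $1$ and is closed under $*$. Put
\[
U=A^1,\qquad W=U^\perp,\qquad m=\dim W,\qquad B=A\cap\Lambda W .
\]
Then $A=\Lambda U\otimes B$ as graded algebras. Moreover $m\ne1$, and if $m\le3$ then $B=\Lambda^0W+\Lambda^mW$.
\end{lem}

\begin{proof}
Inside $\Lambda V=\Lambda U\otimes\Lambda W$ we clearly have $\Lambda U\otimes B\subset A$. For a unit vector $u\in U$, the contraction $\iota_ua=\pm*(u\wedge*a)$ preserves $A$. So the identity
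\[
a=u\wedge\iota_ua+\iota_u(u\wedge a)
\]
writes each $a\in A$ as $u\wedge a'+a''$, where $a'$ and $a''$ lie in $A$ and do not involve $u$. Applying this successively to the vectors of an orthonormal basis $u_1,\dots,u_k$ of $U$ shows that $a\in\Lambda U\otimes B$.

Up to sign in each degree, the Hodge star of $W$ is the map $b\mapsto*(u_1\wedge\dots\wedge u_k\wedge b)$, so it preserves $B$. Since $B^0=\R$ and $B^1=U\cap W=0$, we get $B^m=\Lambda^mW$ and $B^{m-1}=0$. This excludes $m=1$. For $m\le3$ it accounts for all degrees.
\end{proof}

For our algebra $A$ we have $m=n-b_1$. If $m\le3$, the lemma says that $M$ has the real cohomology algebra of $T^n$, $T^{n-2}\times S^2$ or $T^{n-3}\times S^3$. This proves Theorem~\ref{main} unless $n=4$ and $b_1=0$.

\section{The case $n=4$, $b_1=0$}\label{s:four}

\begin{lem}\label{lattice}
Let $Q$ be a symmetric integer matrix with even diagonal and determinant $\pm1$. If $Q$ has $b^+$ positive and $b^-$ negative eigenvalues, then $b^+\equiv b^-\pmod 4$.
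\end{lem}

\begin{proof}
Work over $\Z/4$. Since the determinant is odd, some entry $y$ is odd, and it lies off the diagonal. The principal block
$\left(\begin{smallmatrix}2x&y\\ y&2z\end{smallmatrix}\right)$
containing it has determinant $-y^2=-1$, so it is invertible. Split this block off by simultaneous row and column operations. These preserve the determinant and the evenness of the diagonal, so we can repeat with the complementary block.

We end with $s$ blocks of determinant $-1$, where $2s=b^++b^-$. Thus $(-1)^{b^-}=\det Q\equiv(-1)^s\pmod4$. So $s-b^-$ is even, and $b^+-b^-=2(s-b^-)$ is divisible by $4$.
\end{proof}

In dimension four, $\Lambda^2=\Lambda^+\oplus\Lambda^-$ splits into the rank three eigenbundles of $*$. The spaces of harmonic sections of $\Lambda^\pm$ have dimensions $b^\pm$, the positive and negative indices of the intersection form. Evaluation at a point is injective, so $b^\pm\le3$.

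Use the metric to view $2$-forms as skew endomorphisms of $TM$. If an oriented orthonormal basis identifies $T_pM$ with the quaternions, then $\Lambda^+$ and $\Lambda^-$ become the left and the right multiplications by imaginary quaternions. Hence elements of $\Lambda^+$ commute with elements of $\Lambda^-$. Also, two orthogonal forms of length $\sqrt2$ in the same summand are anticommuting orthogonal complex structures.

\begin{prop}\label{four}
A geometrically formal four-manifold with $b_1=0$ has $b^+\le1$ and $b^-\le1$.
\end{prop}

\begin{proof}
Suppose not. After reversing the orientation if necessary, $b^+\ge2$. By \eqref{const}, there are harmonic sections $I,J$ of $\Lambda^+$ that are everywhere orthogonal and of length $\sqrt2$. Thus
\[
I^2=J^2=-1,\qquad IJ=-JI .
\]

\emph{Step 1: the intersection form is even.}
Let $\Sigma\subset M$ be a closed oriented surface with normal bundle $N$. The rank of $TM|_\Sigma$ exceeds the dimension of $\Sigma$, so a generic section $v$ has no zeros. Then $v,Iv,Jv,IJv$ trivialise $TM|_\Sigma=T\Sigma\oplus N$. By (b) and (c),
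\[
\Sigma\cdot\Sigma\equiv\chi(\Sigma)\equiv0\pmod2 .
\]

\emph{Step 2: $b^-\ge2$.}
By (b), Step 1 and Lemma~\ref{lattice}, we have $b^+\equiv b^-\pmod4$. Both numbers lie between $0$ and $3$, so $b^-=b^+\ge2$. Hence $\Lambda^-$ also supplies two anticommuting almost complex structures $I',J'$. They commute with $I$ and $J$.

\emph{Step 3: $M$ has a line field.}
The endomorphisms $P=II'$ and $R=JJ'$ are commuting involutions of $TM$. Now $I$ commutes with $P$ and anticommutes with $R$, while $J$ anticommutes with $P$ and commutes with $R$. So $I$ and $J$ together permute the four joint eigenspaces of $(P,R)$ transitively, and each of these has dimension one. The image of the projection $\frac14(1+P)(1+R)$ is therefore a smooth line subbundle of $TM$.

The unit vectors of this line bundle form a double cover of $M$, which carries a tautological nowhere zero vector field. By (d), $2\chi(M)=0$. But $b_1=b_3=0$ gives $\chi(M)=2+b_2>0$, a contradiction.
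\end{proof}

When $n=4$ and $b_1=0$, the real cohomology algebra is determined by the real intersection form, and hence by $(b^+,b^-)$. The four remaining pairs $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ are those of $S^4$, $\CP^2$, $\CP^2$ with reversed orientation, and $S^2\times S^2$. This completes the proof of Theorem~\ref{main}.\qed

\begin{rem}
Some global topology is unavoidable in Proposition~\ref{four}. The algebra $\Lambda^{\mathrm{even}}\R^4$ satisfies the hypotheses of Lemma~\ref{split} and has $b_1=0$ and $b^\pm=3$. It is the algebra of harmonic forms on the flat orbifold $T^4/\{\pm1\}$.
\end{rem}

\begin{rem}
A reader willing to quote the signature theorem, as \cite{K} does, can replace Lemma~\ref{lattice} and Steps 1--3 by one line. The sections $I,J,IJ$ trivialise $\Lambda^+$, so
\[
0=p_1(\Lambda^+)[M]=2\chi+3\sigma=4+5b^+-b^-\ge11,
\]
which is absurd. This is Kotschick's computation for $b^+=3$, with the observation that two harmonic forms already suffice. So (ii) is unnecessary on that route as well.
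\end{rem}

\section{Supplement: non-formal metrics}\label{s:conf}

Kotschick also proved that $M$ admits a non-formal metric if and only if it is not a rational homology sphere \cite[\S7]{K}. His proof uses the Weitzenb\"ock formula for $k$-forms and the positivity of its curvature term where the curvature operator is positive. Stokes' theorem and H\"older's inequality are enough, and they give a non-formal metric in every conformal class.

The mechanism is the conformal invariance of the $L^{n/k}$-norm of $k$-forms, which is also central in \cite{Ka}. Sferruzza \cite{S} proves an analogue of the next statement for Dolbeault formal metrics on K\"ahler surfaces.

\begin{prop}\label{conf}
Suppose $b_k(M)\ne0$ for some $0<k<n$, and let $f$ be a smooth positive function. If $g$ and $g'=f^2g$ are both formal, then $f$ is constant.
\end{prop}

\begin{proof}
Rescale both metrics by constants to have volume one. Then $\int dv=\int f^n\,dv=1$, where $dv$ is the volume form of $g$. By \eqref{const}, there is a $g$-harmonic $k$-form $\alpha$ with $|\alpha|_g=1$, and the $g'$-harmonic form $\alpha'$ in its class has constant $g'$-length $c>0$. Writing $*'$ for the Hodge star of $g'$, we have $|\alpha'|_g=cf^k$ and $|{*'\alpha'}|_g=cf^{n-k}$.

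The forms $*\alpha$ and $*'\alpha'$ are closed and $\alpha-\alpha'$ is exact, so
\begin{align*}
1&=\int\alpha\wedge*\alpha=\int\alpha'\wedge*\alpha\le c\int f^k\,dv,\\
c^2&=\int\alpha'\wedge*'\alpha'=\int\alpha\wedge*'\alpha'\le c\int f^{n-k}\,dv .
\end{align*}
Hence $1\le\int f^k\,dv\cdot\int f^{n-k}\,dv$. By H\"older's inequality, both factors are strictly less than $1$ unless $f$ is constant.
\end{proof}

If $M$ is not a rational homology sphere, take any metric $g$ and any non-constant $f>0$. By Proposition~\ref{conf}, at least one of $g$ and $f^2g$ is not formal. On a rational homology sphere the harmonic forms are spanned by $1$ and the volume form, so every metric is formal.

\end{document}
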